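\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\res}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\cyc}{cyc}

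\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{claim*}{Claim}

\begin{document}

\title{Capitulation of ideals in cyclotomic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field. We determine which ideals of $K$ become principal after adjoining roots of unity to $K$. For totally real $K$ all of them do, by a theorem of Kurihara. We prove that for a field of any signature, the only obstruction comes from the norm of the ideal to the maximal CM subfield. If $K$ has no CM subfield, then every ray class of $K$, of any modulus, becomes trivial in the compositum of $K$ with a real abelian field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

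\subsection{Statement of the main results}

An ideal of a number field $K$ is said to \emph{capitulate} in an extension of $K$ if it becomes principal there. Every ideal capitulates in the Hilbert class field, but this field is rarely known explicitly. The problem considered in this paper is to decide which ideals capitulate in one of the fields $K(\mu_m)$.

The problem was studied by Gras~\cite{gras97}, who treated abelian fields and conjectured that every ideal of a totally real field capitulates in such an extension. This was proved by Kurihara~\cite{kurihara}. Bosca~\cite{bosca} proved a relative version, with abelian extensions of a subfield $k$ in place of those of $\QQ$, assuming that some infinite place of $k$ splits completely in $K$. For $k=\QQ$, this again means that $K$ is totally real. Under the same hypothesis, Jaulent~\cite{jaulent} extended the result to ray classes of squarefree modulus. Some hypothesis is needed, since Brumer~\cite{brumer} showed that the class group of $\QQ^{ab}=\QQ(\mu_\infty)$ is a direct sum of infinitely many copies of $\QQ/\ZZ$. These results leave open the fields which are neither totally real nor CM, beginning with the complex cubic fields.

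We solve the problem for all number fields. For an algebraic extension $K$ of $\QQ$, write $K_0$ for its largest subfield which is totally real or CM, and $b\mapsto\bar b$ for complex conjugation on $K_0$.

\begin{thm}\label{theorem1}
Let $K$ be a number field and $\fa$ a fractional ideal of $K$. Choose $h\geq1$ and $a\in K^\times$ with $\fa^h=(a)$, and put $b=N_{K/K_0}(a)$. Then $\fa$ capitulates in $K(\mu_m)$ for some $m$ if and only if $b/\bar b$ is an $h$th power in $K_0(\mu_\infty)$.
\end{thm}

The condition always holds if $K$ has no CM subfield, for example if $K$ has a real place. For such fields we prove more. For an integer $f\geq1$, denote by $C_f(K)$ the narrow ray class group of $K$ modulo $f$.

\begin{thm}\label{theorem2}
Let $K$ be a number field with no CM subfield, and let $f\geq1$. Then there is a real abelian number field $F$ such that the natural map $C_f(K)\to C_f(KF)$ is zero.
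\end{thm}

These statements are most naturally proved in the limit. Let $\cR=\QQ^{ab}\cap\RR$. For an algebraic extension $\cK$ of $\QQ$, let $\Cl(\cK)$ be the direct limit of the class groups of the number fields contained in $\cK$.

\begin{thm}\label{theorem3}
Let $\cK$ be a finite extension of $\cR$. Then the norm map
\[
 \Cl(\cK)\longrightarrow\Cl(\cK_0)
\]
is an isomorphism. These groups vanish if and only if $\cK$ has no CM subfield.
\end{thm}

\begin{cor}\label{bezout}
Let $\cK$ be any algebraic extension of $\cR$ with no CM subfield, and let $\cO$ be its ring of integers. Then every finitely generated ideal of $\cO$ is principal, and $\cO^\times\to(\cO/\fb)^\times$ is surjective for every nonzero ideal $\fb$.
\end{cor}

As in the earlier work, we represent a class by primes which are totally ramified in a cyclic extension $KF/K$ of large degree $n$. For totally real $K$, one can use a single completely split prime of $\QQ$ and keep the number of invariant classes of $KF$ bounded as $n$ grows. If $K$ has $r_2$ complex places, then Chevalley's formula~\cite{chevalley} shows that this number is at least a constant times $n^{r_2}$. We therefore bound instead the kernel of the map from invariant to coinvariant classes. This map depends on the power residue symbols between a prime and its own conjugates. They are the spins of~\cite{fimr}, and Chebotarev's theorem does not allow us to prescribe them. We use two primes with the same spins and make their contributions cancel. This device is borrowed from the construction of Galois extensions and Galois representations (see~\cite{neukirch} and~\cite{klr}).

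\begin{remark*}
The conductors of our fields $F$ are composite. We do not prove the conjecture of Gras~\cite{gras22} that the $p$-class group of a totally real field capitulates in $K(\mu_\ell)$ for infinitely many \emph{primes} $\ell$.
\end{remark*}

\subsection{Notation}

All algebraic extensions of $\QQ$ are subfields of a fixed algebraic closure $\bar\QQ$, and $G_K=\Gal(\bar\QQ/K)$. We fix a compatible system of primitive roots of unity $\zeta_n$, and write $\cyc:G_\QQ\to\hat\ZZ^\times$ for the cyclotomic character.

For a number field $K$, let $K_f^\times$ be the group of elements which are positive at all real places and congruent to $1$ modulo $f$. Congruences are meant multiplicatively, so $a\equiv b\bmod f$ means that $\ord_v(a/b-1)\geq\ord_v(f)$ for all $v\mid f$. Thus $C_f(K)$ is the group of fractional ideals prime to $f$, modulo those generated by elements of $K_f^\times$. Class groups are written additively.

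For a module $C$ over a group $G$, we write $C^G$ and $C_G$ for the invariants and coinvariants. For a finite group $G$, we put $N_G=\sum_{g\in G}g$, and $\aug$ denotes the augmentation map of a group ring.

\section{Preliminaries}

\subsection{Class groups of infinite extensions}\label{infinite}

For an algebraic extension $\cK$ of $\QQ$, put $C_f(\cK)=\varinjlim C_f(K)$, where $K$ runs over the number fields in $\cK$. If $\cL/\cK$ is finite, then the product of the conjugates of an ideal defines a norm map $C_f(\cL)\to C_f(\cK)$. On classes coming from $\cK$, it is multiplication by $[\cL:\cK]$.

\begin{lem}\label{divisible}
Let $K$ be a number field, $c\in C_f(K)$, and let $k,D_0\geq1$. Then there are distinct primes $\ell_1,\ell_2\nmid D_0$ and real fields $F_i\subset\QQ(\mu_{\ell_i})$ such that the image of $c$ lies in $k\,C_f(KF_1F_2)$.
\end{lem}

\begin{proof}
We may assume that $D_0$ is divisible by $2kf$ and by the discriminant of $K$. Let $\fa$ be an integral ideal in $c$ prime to $2kf$, and let $r=\#(\ZZ/2k)^\times$. Choose $\ell_1\equiv1\bmod 2r$ not dividing $D_0$, and let $F_1\subset\QQ(\mu_{\ell_1})$ have degree $r$. The extension of $\fa$ to $KF_1$ has absolute norm $(N\fa)^r\equiv1\bmod 2k$.

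Choose a degree one prime $\fl$ of $KF_1$ in the class of this ideal in $C_{2kf}(KF_1)$, lying over a prime $\ell_2\nmid D_0\ell_1$. Then $\ell_2\equiv1\bmod 2k$, so $\QQ(\mu_{\ell_2})$ has a real subfield $F_2$ of degree $k$. The prime $\fl$ is totally ramified in $KF_1F_2$, and so becomes a $k$th power.
\end{proof}

\begin{cor}\label{normonto}
If $\cK\supset\cR$, then $C_f(\cK)$ is divisible, and the norm $C_f(\cL)\to C_f(\cK)$ is surjective for every finite extension $\cL/\cK$. \qed
\end{cor}

Let $\QQ^{cm}$ be the fixed field of all products of two complex conjugations in $G_\QQ$. It is Galois over $\QQ$, it contains $\QQ^{ab}$, and $K_0=K\cap\QQ^{cm}$. Hence $K$ and $\QQ^{cm}$ are linearly disjoint over $K_0$. In particular,
\begin{equation}\label{cmpart}
 (K\cR)_0=K_0\cR\qquad\text{and}\qquad(K\QQ^{ab})_0=K_0\QQ^{ab}.
\end{equation}

\subsection{Invariants and coinvariants}\label{coinvariants}

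Let $L/K$ be a cyclic extension of number fields of degree $n$, with group $G=\langle\sigma\rangle$. Assume that it is totally ramified at the primes in a nonempty finite set $\Sigma$, none of which divides $f$, and unramified at all other places, including the infinite ones. Put $C=C_f(L)$, and let
\[
 \phi:C^G\longrightarrow C_G
\]
be induced by the identity. This is the analogue for finite cyclic groups of the map used to define generalised Euler characteristics in Iwasawa theory (see~\cite{css} and~\cite{zerbes}). Since $C$ is finite, $C^G$ and $C_G$ have the same order, and hence
\begin{equation}\label{kercoker}
 \#\ker(\phi)=\#\coker(\phi).
\end{equation}

The local reciprocity maps give a homomorphism $\theta:K^\times\to\bigoplus_{v\in\Sigma}G$. Let $V$ be the subgroup of the target consisting of the vectors with sum zero, and let $E_\Sigma$ be the group of $\Sigma$-units in $K_f^\times$. By global reciprocity, $\theta(E_\Sigma)\subset V$. Put
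\[
 \kappa=[V:\theta(E_\Sigma)],\qquad h_K=\#C_f(K).
\]

\begin{lem}\label{hasse}
Let $\fB$ be an ideal of $L$ prime to $f$ with $N_{L/K}\fB=(a)$, where $a\in K_f^\times$. Then $\theta(a)\in V$. If $\theta(a)=0$, then the class of $\fB$ lies in $(\sigma-1)C$.
\end{lem}

\begin{proof}
Outside $\Sigma$ the extension is unramified, and $(a)$ is the norm of an ideal, so $a$ is a local norm there. Thus $\theta(a)\in V$. If $\theta(a)=0$, then $a=N_{L/K}\beta$ by Hasse's norm theorem.

We can arrange that $\beta\in L_f^\times$, as follows. Let $U\subset\prod_{v\mid f\infty}L_v^\times$ be the open subgroup defined by the congruence and sign conditions. As $L/K$ is unramified at these places, $a$ is the norm of some $\upsilon\in U$. By Hilbert's Theorem 90, $\beta/\upsilon=\gamma^{\sigma-1}$ for some $\gamma\in\prod_{v\mid f\infty}L_v^\times$. Replace $\beta$ by $\beta\gamma_1^{1-\sigma}$, where $\gamma_1\in L^\times$ is close enough to $\gamma$.

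Now $\beta^{-1}\fB$ is prime to $f$ and has norm $(1)$, so it equals $\fC^{\sigma-1}$ for an ideal $\fC$ prime to $f$.
\end{proof}

\begin{prop}\label{criterion}
Let $\fa$ be an ideal of $K$ supported on $\Sigma$. Suppose that $\fa^m=(\alpha)$, where $m\geq1$, $\alpha\in E_\Sigma$ and $\theta(\alpha)=0$. If $mh_K\kappa$ divides $n$, then $\fa$ has trivial class in $C_f(L)$.
\end{prop}

\begin{proof}
Let $C'$ be the kernel of the norm $C\to C_f(K)$. In the notation of Lemma~\ref{hasse}, sending the class of $\fB$ to $\theta(a)$ gives a well-defined homomorphism $C'\to V/\theta(E_\Sigma)$. The index in $C$ of its kernel $C''$ divides $h_K\kappa$.

Suppose that the class of $\fB$ is in $C''$, so $\theta(a)=\theta(\varepsilon)$ with $\varepsilon\in E_\Sigma$. By total ramification, $(\varepsilon)$ is the norm of a $G$-invariant ideal $\fE$ supported above $\Sigma$. Lemma~\ref{hasse} applies to $\fB\fE^{-1}$, so $C''\subset C^G+(\sigma-1)C$. By~\eqref{kercoker}, it follows that $\#\ker(\phi)$ divides $h_K\kappa$.

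Let $\fA$ be the $G$-invariant ideal of $L$ with $\fA^n=\fa\cO_L$. Its norm is $\fa$. By Lemma~\ref{hasse}, the class of $\fA^m$ lies in $\ker(\phi)$. Hence the class of $\fA$ is killed by $mh_K\kappa$, and therefore by $n$.
\end{proof}

\subsection{Kummer theory and units}

Let $M$ be a number field containing exactly $w$ roots of unity. The elements $\cyc(\eta)-1$, for $\eta\in G_M$, topologically generate the ideal $w\hat\ZZ$. If $g\in G_M$ fixes $\zeta_n$, define $k_g:M^\times\to\ZZ/n$ by
\[
 g(a^{1/n})=\zeta_n^{k_g(a)}a^{1/n}.
\]
For $g\in G_{M(\mu_\infty)}$, we regard $k_g$ as taking values in $\hat\ZZ$. The map $g\mapsto k_g$ is additive, and
\begin{equation}\label{commutator}
 k_{\eta g\eta^{-1}g^{-1}}=(\cyc(\eta)-1)k_g\qquad(\eta\in G_M).
\end{equation}
The next lemma is standard.

\begin{lem}\label{kummer}
Let $W\subset M^\times$ be finitely generated and torsion-free. Let $J$ and $J'$ be the images of $G_{M(\mu_\infty)}$ and $G_{M^{ab}}$ in $\Hom(W,\hat\ZZ)$. Then $wJ\subset J'$, and $e\Hom(W,\hat\ZZ)\subset J'$ for some integer $e\geq1$.
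\end{lem}

\begin{proof}
The first statement follows from~\eqref{commutator}. The elements of $M^\times$ which have a power in $W$ form a finitely generated group, containing $W$ with some finite index $t$. By Sah's lemma, $w$ kills $H^1(\Gal(M(\mu_\infty)/M),\mu_n)$. So if $a\in W$ is an $n$th power in $M(\mu_\infty)$, then $a^w$ is an $n$th power in $M$, and $a^{wt}\in W^n$. As this holds for all $n$, Kummer duality gives $wt\Hom(W,\hat\ZZ)\subset J$. Take $e=w^2t$.
\end{proof}

The signature of $K$ enters the construction only through the following property of Pisot units (see also~\cite{mignotte}).

\begin{lem}\label{pisot}
Suppose that $K$ has a real place. Then there is a unit $u\in K_f^\times$ of norm $1$ with the following property. If $\prod_x x(u)^{a_x}$ is a root of unity, where $x$ runs over the embeddings $K\to\bar\QQ$ and $a_x\in\ZZ$, then all the $a_x$ are equal.
\end{lem}

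\begin{proof}
For $K=\QQ$ take $u=1$. Otherwise, Dirichlet's theorem gives a unit of absolute value less than $1$ at all infinite places except a given real one. Let $u$ be a positive power of it lying in $K_f^\times$; its norm is then $1$.

Given a relation, subtract a constant from the exponents so that all $a_x\geq0$ and $a_{x_1}=0$ for some $x_1$. Embed $\bar\QQ$ in $\CC$ so that $x_1$ gives the chosen real place. No other embedding gives this place, so $|x(u)|<1$ for all $x\neq x_1$. Hence all the $a_x$ vanish.
\end{proof}

\section{Local results}\label{local}

Throughout this section, $K$ is a number field of degree $d$ with a real place, and $M$ is a totally imaginary finite Galois extension of $\QQ$ containing $K$. Put
\[
 \Delta=\Gal(M/\QQ),\quad H=\Gal(M/K),\quad D=\#\Delta,\quad h_M=\#C_f(M),
\]
and let $w$ be the number of roots of unity in $M$. Denote by $C_f^0(M)$ the image of $G_{M(\mu_\infty)}$ in $C_f(M)$, where we identify $C_f(M)$ with the Galois group of the ray class field. We fix $g_0\in G_{M(\mu_\infty)}$, with image $c_0\in C_f^0(M)$.

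\subsection{Auxiliary primes}

Choose a prime $\fB_0$ of $M$ in the class $c_0$, lying over a prime $p_0\nmid f$ which splits completely in $M$. Write $\fB_0^{h_M}=(B)$ with $B\in M_f^\times$, and put $\fB=\fB_0^w$. Let $u$ be as in Lemma~\ref{pisot}, and let $W$ be generated by the conjugates of $B$ and $u$. Valuations and Lemma~\ref{pisot} show that $W$ is torsion-free, and that all relations between the distinct conjugates follow from $N_{K/\QQ}(u)=1$.

Let $e$ be given by Lemma~\ref{kummer}. That lemma provides an element $g\in g_0^wG_{M^{ab}}$ such that, for all $\delta\in\Delta$,
\begin{equation}\label{defg}
 k_g(\delta B)=0,\qquad
 k_g(\delta u)=\begin{cases}e(d-1)&\text{if $\delta\in H$,}\\-e&\text{otherwise.}\end{cases}
\end{equation}
Since $N_{M/\QQ}(B)=p_0^{h_M}$ and $\hat\ZZ$ is torsion-free, we also have $k_g(p_0)=0$.

Now define the integers
\begin{equation}\label{defn}
 \begin{gathered}
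 \nu=2\,D^D\,D!\,(D+1)!\,w^{D+1},\qquad \kappa_0=(2Dh_M\nu)^{2d},\\
 n=w\,e\,h_M\,h_K\,\kappa_0,
 \end{gathered}
\end{equation}
and put $A=(\ZZ/n)[\Delta]$. Let $S$ consist of the infinite places of $M$, those dividing $2fnp_0$, and those ramified over $\QQ$. Choose a multiple $f_1$ of $f$, divisible by exactly the finite primes in $S$, such that elements congruent to $1$ modulo $f_1$ are $w$th powers locally at all places in $S$.

Let $\Omega$ be the field obtained from the ray class field of $M$ modulo $f_1$ by adjoining $\mu_{2n}$ and the $n$th roots of all $S$-units. It is finite and Galois over $\QQ$, and unramified outside $S$. Finally, choose an ideal representing the image of $g_0$ in $C_{f_1}(M)$, and write it as $\gamma\fB_0$ with $\gamma\in M_f^\times$. Then $\gamma^w\fB$ represents the image of $g$.

\begin{definition}
An \emph{auxiliary prime} is a prime $\fQ\notin S$ of $M$, together with
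\begin{itemize}
 \item a prime $\tilde\fQ$ of $\bar\QQ$ above $\fQ$ whose Frobenius element in $\Gal(\Omega/\QQ)$ is $g|_\Omega$;
 \item an element $\pi\equiv\gamma^w\bmod f_1$ of $M^\times$ such that $\fQ=\pi\fB$.
\end{itemize}
\end{definition}

The rational prime $q$ below an auxiliary prime splits completely in $M(\mu_{2n})$. The element $\pi$ lies in $M_f^\times$, and its conjugates are $w$th powers locally at all places in $S$.

Identify $M_\fQ$ with $\QQ_q$, and define a homomorphism $\lambda_\fQ:\QQ_q^\times\to\ZZ/n$ by
\[
 \lambda_\fQ(q)=0,\qquad a^{(q-1)/n}\equiv\zeta_n^{\lambda_\fQ(a)}\bmod\tilde\fQ\quad(a\in\ZZ_q^\times).
\]
It is surjective on $\ZZ_q^\times$, and on $S$-units it agrees with $k_g$ modulo $n$. Define
\[
 \Lambda_\fQ:M^\times\to A,\qquad \Lambda_\fQ(a)=\sum_{\delta\in\Delta}\lambda_\fQ(\delta^{-1}a)\,\delta.
\]
This map is equivariant for the left action of $\Delta$, and $\aug\Lambda_\fQ(a)=\lambda_\fQ(N_{M/\QQ}a)$. By~\eqref{defg},
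\begin{equation}\label{unitsymbols}
 \Lambda_\fQ(B)=0,\qquad\Lambda_\fQ(u)=e(dN_H-N_\Delta).
\end{equation}
We call $s(\fQ)=\Lambda_\fQ(\pi)\in A$ the \emph{spin} of $\fQ$. Since $N_{M/\QQ}(\pi)=qp_0^{-w}$, we have
\begin{equation}\label{augmentation}
 \aug\Lambda_{\fQ'}(\pi)=\lambda_{\fQ'}(q)
\end{equation}
for every auxiliary prime $\fQ'$. In particular, $\aug s(\fQ)=0$.

\subsection{Analysis of the power residue symbols}

\begin{lem}\label{newprime}
Let $\fQ_1,\dots,\fQ_r$ be auxiliary primes above distinct rational primes $q_1,\dots,q_r$, with elements $\pi_1,\dots,\pi_r$, where $r\geq0$. Let $t_i\in -s(\fQ_i)+wA$. Then there is an auxiliary prime $\fQ$, with element $\pi$ and not above any $q_i$, such that
\[
 \Lambda_{\fQ_i}(\pi)=\Lambda_\fQ(\pi_i)=t_i\qquad(1\leq i\leq r).
\]
\end{lem}

\begin{proof}
Write $t_i(\delta)$ for the coefficient of $\delta$ in $t_i$. By weak approximation, there is $z\equiv\gamma^w\bmod f_1$ in $M^\times$ which is a unit at all primes above the $q_i$ and satisfies $\Lambda_{\fQ_i}(z)=t_i$ for all $i$. Let $M'$ be the ray class field of $M$ modulo $f_1q_1\cdots q_r$.

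As $\Omega$ is unramified above the $q_i$, the intersection $\Omega\cap M'$ is the ray class field modulo $f_1$. On this field, the Artin symbol of $z\fB$ agrees with $g$. So there is $\varphi_0\in G_M$ which equals $g$ on $\Omega$ and equals the Artin symbol of $z\fB$ on $M'$.

\begin{claim*}
$k_{\varphi_0}(\delta^{-1}\pi_i)\equiv t_i(\delta)\bmod w$ for all $i$ and $\delta$.
\end{claim*}

Put $a=\delta^{-1}\pi_i$ and $\fP=\delta^{-1}\fQ_i$. The element $a$ is a local $w$th power at the places in $S$, and its divisor outside $S$ is $\fP$. Hence $M(a^{1/w})\subset M'$. Moreover, the $w$th power reciprocity law gives
\[
 \res{a}{\fb}=\res{b}{\fP}
\]
for every $b\in M^\times$ prime to $\fP$, where $\fb$ is the divisor of $b$ outside $S$. Taking $b=z$, we get
\[
 \zeta_w^{k_{\varphi_0}(a)}=\res{a}{z\fB}=\res{z}{\fP}.
\]
If $\delta=1$, then the right side is $\zeta_w^{t_i(1)}$ by the choice of $z$. Suppose that $\delta\neq1$. Since $\Lambda_{\fQ_i}(z\pi_i)\in wA$, the element $z\pi_i$ is a $w$th power modulo $\fP$. Reciprocity with $b=\pi_i$ now gives
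\[
 \res{z}{\fP}=\res{\pi_i}{\fP}^{-1}=\res{a}{\fQ_i}^{-1}=\zeta_w^{t_i(\delta)},
\]
because $\lambda_{\fQ_i}(a)$ is the coefficient of $\delta$ in $s(\fQ_i)$. This proves the claim.

The primes $\delta^{-1}\fQ_i$ are distinct and unramified in $\Omega$. The element $\delta^{-1}\pi_i$ has valuation $1$ at $\delta^{-1}\fQ_i$ and $0$ at the others. By considering inertia groups, we see that the values $k_\tau(\delta^{-1}\pi_i)\in\ZZ/n$ can be prescribed independently for $\tau\in G_\Omega$. The commutator of such a $\tau$ with an element of $G_M$ fixes both $\Omega$ and $M'$. By~\eqref{commutator} and the claim, we can multiply $\varphi_0$ by a product of these commutators to obtain an element $\varphi$ with
\[
 k_\varphi(\delta^{-1}\pi_i)=t_i(\delta)\quad\text{in $\ZZ/n$, for all $i$ and $\delta$.}
\]

Apply Chebotarev's theorem over $\QQ$ to the field generated by $\Omega M'$ and the $n$th roots of the $\delta^{-1}\pi_i$. We obtain a prime $\tilde\fQ$, above neither $S$ nor any $q_i$, whose Frobenius element on this field is $\varphi$. The prime $\fQ$ of $M$ below it is in the ray class of $z\fB$, so $\fQ=\pi\fB$ with $\pi\equiv z\bmod f_1q_1\cdots q_r$. It has the required properties.
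\end{proof}

\begin{lem}\label{choiceofy}
For $s\in A$, let $P_s(Y)\in(\ZZ/n)[Y]$ be the determinant of right multiplication by $2s-Y(D+N_\Delta)$ on $A$. Then there is an integer $y=y(s)$, divisible by $w$, such that $yP_s(y)$ divides $\nu$ in $\ZZ/n$.
\end{lem}

\begin{proof}
Lift $s$ to $\ZZ[\Delta]$, so that $P_s$ lifts to an integral polynomial of degree $D$ with leading coefficient $\pm2D^D$. Its $D$th finite difference with step $w$ is $\pm2D^DD!\,w^D$, and this is an integral combination of the values $P_s(jw)$ for $1\leq j\leq D+1$. So for each prime $p\mid n$ there is such a $j_p$ with
\[
 \ord_pP_s(j_pw)\leq\ord_p(2D^DD!\,w^D).
\]
Note that $j_p$ divides $(D+1)!$. Take $y=jw$, where $j\equiv j_p\bmod p^{\ord_p(n)}$ for all $p\mid n$.
\end{proof}

\begin{prop}\label{pair}
There are auxiliary primes $\fQ$ and $\fQ'$, above distinct rational primes and with elements $\pi$ and $\pi'$, which have the same spin $s$ and satisfy
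\[
 \Lambda_\fQ(\pi')=\Lambda_{\fQ'}(\pi)=-s+y(s)N_\Delta.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{newprime}, we can construct inductively an infinite sequence of auxiliary primes $\fQ_i$ above distinct rational primes, with spins $s_i$, such that
\[
 \Lambda_{\fQ_i}(\pi_j)=\Lambda_{\fQ_j}(\pi_i)=-s_i+y(s_i)N_\Delta\qquad\text{whenever $i<j$.}
\]
Since $A$ is finite, two of the $s_i$ are equal.
\end{proof}

\section{Global results}

\subsection{Calculation of the norm residue symbols}

We keep the notation and hypotheses of Section~\ref{local}.

\begin{prop}\label{twoprimes}
For every $c_0\in C_f^0(M)$, there is a real cyclic number field $F$ such that $2w\,N_{M/K}(c_0)$ has trivial image in $C_f(KF)$.
\end{prop}

\begin{proof}
Let $\fQ$ and $\fQ'$ be as in Proposition~\ref{pair}, lying above $q$ and $q'$, and put $y=y(s)$. Let $\chi$ be the id\`ele class character of $\QQ$ with values in $\ZZ/n$ whose restriction to $\hat\ZZ^\times$ is
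\[
 a\longmapsto\lambda_\fQ(a_q)+\lambda_{\fQ'}(a_{q'}).
\]
It cuts out a cyclic field $F$ of degree $n$, which is real because $q\equiv q'\equiv1\bmod 2n$. Then $L=KF$ satisfies the hypotheses of Section~\ref{coinvariants}, with $\Sigma$ the set of the $2d$ primes of $K$ above $q$ and $q'$. We will apply Proposition~\ref{criterion} to the ideal
\[
 \fa=N_{M/K}(\fQ\fQ'),
\]
whose class is $2w\,N_{M/K}(c_0)$.

By~\eqref{augmentation} and Proposition~\ref{pair}, we have $\lambda_{\fQ'}(q)=\lambda_\fQ(q')=yD$. Since $\chi$ vanishes on the principal id\`eles $q$ and $q'$, its local components at these primes are
\[
 \chi_q=\lambda_\fQ-yD\ord_q,\qquad\chi_{q'}=\lambda_{\fQ'}-yD\ord_{q'}.
\]
Using the embeddings of $M$ given by $\fQ$ and $\fQ'$, define a $\Delta$-equivariant map
\[
 \Theta:M^\times\to A\oplus A,\qquad
 \Theta(a)=\Big(\sum_\delta\chi_q(\delta^{-1}a)\,\delta,\ \sum_\delta\chi_{q'}(\delta^{-1}a)\,\delta\Big).
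\]
The cosets $H\delta$ correspond to the primes $\delta\fQ\cap K$ of $K$ above $q$, and similarly for $q'$. So the restriction of $\Theta$ to $K^\times$ is the map $\theta$, once its target is identified with $N_HA\oplus N_HA$. Under this identification,
\[
 V=\{(N_Ha_1,N_Ha_2):\ a_1,a_2\in A,\ \aug(a_1+a_2)=0\}.
\]
Proposition~\ref{pair} gives
\[
 \Theta(\pi)=(s-yD,\,-s+yN_\Delta),\qquad\Theta(\pi')=(-s+yN_\Delta,\,s-yD).
\]
Put $\varpi=(\pi\pi')^{h_M}B^{2w}$. The elements $\varpi$ and $\pi/\pi'$ lie in $M_f^\times$, and they generate $(\fQ\fQ')^{h_M}$ and $\fQ\fQ'^{-1}$. With $Z=D-N_\Delta$ and $T=2s-y(D+N_\Delta)$, we find
\begin{equation}\label{symbols}
 \Theta(\varpi)=-h_My\,(Z,Z),\qquad\Theta(\pi/\pi')=(T,-T).
\end{equation}

We first construct the element $\alpha$. We have $N_HZ=\#H\cdot(dN_H-N_\Delta)$. So by~\eqref{unitsymbols} and~\eqref{symbols},
\[
 \alpha=N_{M/K}(\varpi)^e\,u^{h_My\#H}\in E_\Sigma
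\]
satisfies $\theta(\alpha)=0$. It generates $\fa^m$, where $m=eh_M$.

It remains to bound $\kappa$. The norms to $K$ of the conjugates of $\varpi$ and $\pi/\pi'$ lie in $E_\Sigma$. Hence $\theta(E_\Sigma)$ contains
\[
 h_My\,(N_HaZ,N_HaZ)\quad\text{and}\quad(N_HaT,-N_HaT)\qquad\text{for all $a\in A$.}
\]
If $\aug(a)=0$, then $aZ=Da$. Also, $P_s(y)A\subset AT$. For an element of $V$, write
\[
 2(N_Ha_1,N_Ha_2)=(N_Ha_+,N_Ha_+)+(N_Ha_-,-N_Ha_-),\qquad a_\pm=a_1\pm a_2,
\]
and note that $\aug(a_+)=0$. It follows that $V/\theta(E_\Sigma)$ is killed by $2Dh_MyP_s(y)$, and so by $2Dh_M\nu$, by Lemma~\ref{choiceofy}. This group has at most $2d$ generators, so $\kappa$ divides $\kappa_0$. By~\eqref{defn}, $mh_K\kappa$ divides $n$, and Proposition~\ref{criterion} applies.
\end{proof}

\subsection{Fields with a real place}

Proposition~\ref{twoprimes} applies to a fixed multiple of any class. The next lemma shows that this multiple does not grow when we use Lemma~\ref{divisible} to divide the class.

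\begin{lem}\label{uniform}
Let $\ell_1,\ell_2$ be distinct primes which are unramified in $M$ and do not divide $2f$. Let $F_i\subset\QQ(\mu_{\ell_i})$ be real, and put $M_1=MF_1F_2$. Then $M_1$ contains exactly $w$ roots of unity, and $h_MC_f(M_1)\subset C_f^0(M_1)$.
\end{lem}

\begin{proof}
The ramification index of $\ell_i$ in $M_1$ is less than $\ell_i-1$, so the roots of unity in $M_1$ have order prime to $\ell_1\ell_2$. They are therefore fixed by the inertia groups above $\ell_1$ and $\ell_2$, which generate $\Gal(M_1/M)$.

A character of $C_f(M_1)/C_f^0(M_1)$ is the restriction to $G_{M_1}$ of a Dirichlet character $\psi$, and this restriction has conductor dividing $f$. Let $D_0$ be the product of $f$ and the discriminant of $M$. Write $\psi=\psi_0\prod_{\ell\nmid D_0}\psi_\ell$, where $\psi_0$ is unramified at the primes not dividing $D_0$, and $\psi_\ell$ has conductor a power of $\ell$.

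Each $\psi_\ell$ is trivial on the inertia groups of $G_{M_1}$ above $\ell$. So it is trivial if $\ell\neq\ell_1,\ell_2$, and it is a character of $\Gal(F_i/\QQ)$ if $\ell=\ell_i$. In both cases it is trivial on $G_{M_1}$. Since $M_1/M$ is unramified above $D_0$, the restriction of $\psi_0$ to $G_M$ has conductor dividing $f$. Its order therefore divides $h_M$.
\end{proof}

\begin{prop}\label{realplace}
If $\cK$ is an algebraic extension of $\cR$ with a real embedding, then $C_f(\cK)=0$ for all $f\geq1$.
\end{prop}

\begin{proof}
Let $K\subset\cK$ be a number field and $c\in C_f(K)$. Let $M$ be the Galois closure of $K(\sqrt{-1})$ over $\QQ$, and put $k=2wh_M[M:K]$. By Lemma~\ref{divisible}, there are fields $F_1,F_2$ as in Lemma~\ref{uniform} such that $c$ becomes equal to $kc_1$ over $K_1=KF_1F_2$, for some $c_1\in C_f(K_1)$. The field $K_1$ has a real place, and $[M_1:K_1]=[M:K]$.

Let $c_0$ be the image of $h_Mc_1$ in $C_f(M_1)$. By Lemma~\ref{uniform} it lies in $C_f^0(M_1)$, and
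\[
 2w\,N_{M_1/K_1}(c_0)=kc_1.
\]
Since $M_1$ has $w$ roots of unity, Proposition~\ref{twoprimes} for $M_1/K_1$ shows that this class becomes trivial in $K_1F$ for some real cyclic $F$. This field is contained in $\cK$.
\end{proof}

\section{Fields of arbitrary signature}

\subsection{The general case}

Let $\cK$ be a finite extension of $\cR$. Choose a totally imaginary finite Galois extension $M$ of $\QQ$ such that $\cM=M\cR$ contains $\cK$, and put $H=\Gal(\cM/\cK)$. The complex conjugations of $\cM$ lie in $\Gal(\cM/\cR)$. Let $G_0$ be the normal subgroup generated by the products of two of them. Then $\cK_0$ is the fixed field of $HG_0$.

\begin{lem}\label{sign}
Every complex conjugation acts on $C_f(\cM)$ as $-1$. In particular, $G_0$ acts trivially.
\end{lem}

\begin{proof}
For a complex conjugation $\iota$, the endomorphism $1+\iota$ factors through $C_f(\cM^\iota)$. The field $\cM^\iota$ has a real embedding, so this group is zero by Proposition~\ref{realplace}.
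\end{proof}

\begin{prop}\label{nocm}
If $\cK_0$ is totally real, then $C_f(\cK)=0$ for all $f\geq1$.
\end{prop}

\begin{proof}
The group $HG_0$ contains a complex conjugation, so by Lemma~\ref{sign} some element of $H$ acts on $C_f(\cM)$ as $-1$. The norm to $C_f(\cK)$ is $H$-invariant, so its image is killed by $2$. By Corollary~\ref{normonto}, this image is all of $C_f(\cK)$ and is divisible. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
By~\eqref{cmpart}, Proposition~\ref{nocm} applies to $K\cR$. The theorem follows since $C_f(K)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bezout}]
A finitely generated ideal comes from a number field $K\subset\cK$, so it is principal by Theorem~\ref{theorem2}. Now let $a,a'\in\cO$ satisfy $aa'-1\in\fb$, and choose a positive integer $f\in\fb$. Put $K=\QQ(a,a')$. After changing $a$ modulo $\fb\cap K$, we may assume that it is nonzero and prime to $f$. By Theorem~\ref{theorem2}, the ideal $(a)$ has a generator $\alpha\equiv1\bmod f$ in $\cK$. Then $a/\alpha$ is a unit which is congruent to $a$ modulo $\fb$.
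\end{proof}

\begin{prop}\label{normiso}
If $\cK_0$ is a CM field, then the norm $\Cl(\cK)\to\Cl(\cK_0)$ is an isomorphism.
\end{prop}

\begin{proof}
All the fields between $\cK_0$ and $\cM$ are totally imaginary, so for them $\Cl=C_1$. Let $\cL$ be such a field, and put $J=\Gal(\cM/\cL)$. We first show that the norm induces an isomorphism
\begin{equation}\label{coinv}
 \Cl(\cM)_J\cong\Cl(\cL).
\end{equation}
It is surjective by Corollary~\ref{normonto}. The field $\cL$ is totally imaginary and contains the cyclotomic $\hat\ZZ$-extension of $\QQ$, so its local degrees at the finite places are divisible by every integer. Such a field has cohomological dimension at most $1$, and hence the norm $\cM^\times\to\cL^\times$ is surjective (see~\cite{serre}, Chapter II, Sections 3.1 and 3.3).

A class in the kernel of the norm is therefore represented by an ideal $\fA$ of norm $(1)$. Choose a $J$-stable number field in $\cM$ on which $J$ acts faithfully and over which $\fA$ is defined. Its group of ideals is a permutation module for $J$, so its Tate cohomology group $\hat H^{-1}$ is zero. Thus $\fA$ is a product of ideals of the form $\fC^{\tau-1}$ with $\tau\in J$. This proves~\eqref{coinv}.

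By~\eqref{coinv}, the map in the statement is the natural map $\Cl(\cM)_H\to\Cl(\cM)_{HG_0}$. It is an isomorphism by Lemma~\ref{sign}.
\end{proof}

\subsection{CM fields}

It remains to study capitulation in $\cK_0$.

\begin{lem}\label{cmcriterion}
Let $E$ be a totally real or CM number field, and let $\fb$ be an ideal of $E$ with $\fb^h=(b)$. Then $\fb$ capitulates in $E\QQ^{ab}$ if and only if $b/\bar b$ is an $h$th power in $E\QQ^{ab}$.
\end{lem}

\begin{proof}
If $\fb=(\beta)$, then $b=\varepsilon\beta^h$ for a unit $\varepsilon$ of the CM field $E\QQ^{ab}$. By Kronecker's theorem, $\varepsilon/\bar\varepsilon$ is a root of unity, and so an $h$th power in $\QQ^{ab}$. Hence $b/\bar b$ is an $h$th power.

Conversely, suppose that $b/\bar b=\gamma^h$. Then $\gamma\bar\gamma$ is a totally positive root of unity, so it is $1$, and $\gamma=\beta/\bar\beta$ by Hilbert's Theorem 90. The ideal $\beta^{-1}\fb$ of $L=E(\beta,\mu_{12})$ is fixed by complex conjugation. Let $L^+$ be the maximal real subfield of $L$. Since $L=L^+(\mu_3)=L^+(\mu_4)$, the extension $L/L^+$ is unramified at all finite primes. So $\beta^{-1}\fb$ comes from $L^+$, and it capitulates in $L^+\cR\subset E\QQ^{ab}$ by Theorem~\ref{theorem2}.
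\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
Apply Proposition~\ref{normiso} to $\cK=K\QQ^{ab}$. By~\eqref{cmpart} and the linear disjointness noted before it, $\fa$ capitulates in $K\QQ^{ab}$ if and only if $N_{K/K_0}\fa$ capitulates in $K_0\QQ^{ab}$. Now use Lemma~\ref{cmcriterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem3}]
If $\cK_0$ is totally real, then both class groups vanish by Proposition~\ref{nocm}. Otherwise $\cK_0=E\cR$ for a CM number field $E$, and by Proposition~\ref{normiso} we only have to show that $\Cl(E\cR)\neq0$.

Let $h$ be the class number of $E$, and choose an odd prime $r\nmid h$ with $\mu_r\not\subset E$. Let $q\equiv1\bmod 2r$ split completely in $E$, let $\fq$ be a prime of $E$ above $q$, and write $\fq^h=(b)$. Let $F\subset\QQ(\mu_q)$ be the real subfield of degree $r$. Then $\fq=\fQ^r$ in $EF$.

If $\fQ$ capitulated in $E\cR$, then by Lemma~\ref{cmcriterion} the element $b/\bar b$ would have an $r$th root in an abelian extension of $E$. But $\ord_\fq(b/\bar b)=h$, so $X^r-b/\bar b$ is irreducible over $E$. As $\mu_r\not\subset E$, a root of this polynomial generates an extension which is not normal. Hence $\fQ$ has nonzero class in $\Cl(E\cR)$.
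\end{proof}

\subsection{Example}

Let $E$ be an imaginary quadratic field of odd class number greater than $1$, and let $K$ be its Hilbert class field.

No non-principal ideal of $E$ capitulates in a cyclotomic field. It is enough to check this for an ideal $\fb$ whose class has prime order $r$. Write $\fb^r=(b)$. Since $\mu_r\not\subset E$, the element $b/\bar b$ can be an $r$th power in $\QQ^{ab}$ only if it is one in $E$. In that case $\fb/\bar\fb$, and hence $\fb^2$, would be principal, which is impossible as $r$ is odd.

On the other hand, every element of $\Gal(K/\QQ)$ outside $\Gal(K/E)$ is a complex conjugation, so $K_0=E$. By class field theory, the norm to $E$ of any ideal of $K$ is principal. Theorem~\ref{theorem1} therefore shows that the whole class group of $K$ capitulates in $K(\mu_m)$ for some $m$.

\begin{thebibliography}{99}

\bibitem{bosca} S.~Bosca, \emph{Principalization of ideals in abelian extensions of number fields}, Int. J. Number Theory \textbf{5} (2009), 527--539.

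\bibitem{brumer} A.~Brumer, \emph{The class group of all cyclotomic integers}, J. Pure Appl. Algebra \textbf{20} (1981), 107--111.

\bibitem{chevalley} C.~Chevalley, \emph{Sur la th\'eorie du corps de classes dans les corps finis et les corps locaux}, J. Fac. Sci. Univ. Tokyo \textbf{2} (1933), 365--476.

\bibitem{css} J.~Coates, P.~Schneider and R.~Sujatha, \emph{Links between cyclotomic and $GL_2$ Iwasawa theory}, Doc. Math., Extra Volume Kato (2003), 187--215.

\bibitem{fimr} J.~Friedlander, H.~Iwaniec, B.~Mazur and K.~Rubin, \emph{The spin of prime ideals}, Invent. Math. \textbf{193} (2013), 697--749.

\bibitem{gras97} G.~Gras, \emph{Principalisation d'id\'eaux par extensions absolument ab\'eliennes}, J. Number Theory \textbf{62} (1997), 403--421.

\bibitem{gras22} G.~Gras, \emph{Algebraic norm and capitulation of $p$-class groups in ramified cyclic $p$-extensions}, arXiv preprint, 2022.

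\bibitem{jaulent} J.-F.~Jaulent, \emph{Principalisation ab\'elienne des groupes de classes de rayons}, arXiv preprint, 2018.

\bibitem{klr} C.~Khare, M.~Larsen and R.~Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005), 709--734.

\bibitem{kurihara} M.~Kurihara, \emph{On the ideal class groups of the maximal real subfields of number fields with all roots of unity}, J. Eur. Math. Soc. \textbf{1} (1999), 35--49.

\bibitem{mignotte} M.~Mignotte, \emph{Sur les conjugu\'es des nombres de Pisot}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 21.

\bibitem{neukirch} J.~Neukirch, \emph{On solvable number fields}, Invent. Math. \textbf{53} (1979), 135--164.

\bibitem{serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, Berlin, 1997.

\bibitem{zerbes} S.~L.~Zerbes, \emph{Generalised Euler characteristics of Selmer groups}, Proc. London Math. Soc. \textbf{98} (2009), 775--796.

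\end{thebibliography}

\end{document}
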